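\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{fullpage}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{remark*}{Remark}

\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fu}{\mathfrak u}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ric}{ric}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Isom}{Isom}

\begin{document}

\title{A short proof that homogeneous Ricci solitons are algebraic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Jablonski's theorem that semi-algebraic Ricci solitons are algebraic. In place of the structure theory of solitons and the moment map stratification on which it rests, we minimize a sum of squares over the filtrations of a Lie algebra.
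\end{abstract}

\maketitle

\section{Introduction}

Ricci solitons are the metrics which the Ricci flow changes only by scalings and diffeomorphisms. They are characterized by the equation
$$\ric_g = cg + L_Vg,$$
where $c$ is a constant and $V$ is a vector field.

For an invariant metric on a homogeneous space $G/K$, one can look for diffeomorphisms that are induced by automorphisms of $G$. Write $\Der(\fg/\fk)$ for the set of derivations $D$ of $\fg$ with $D\fk\subset\fk$, and $D_{\fg/\fk}$ for the induced map on $\fg/\fk\simeq T_{eK}G/K$. Let $S(A)=\frac12(A+A^t)$. The metric is a \emph{$G$-semi-algebraic} Ricci soliton if its Ricci operator satisfies
\begin{equation}\label{eqn: soliton}
\Ric = c\,\Id + S(D_{\fg/\fk})
\end{equation}
for some $c\in\mathbb R$ and $D\in\Der(\fg/\fk)$. It is \emph{$G$-algebraic} if $D$ can be chosen with $D_{\fg/\fk}$ symmetric. The purpose of this note is to give an elementary proof of the following result of Jablonski \cite{Jab14}.

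\begin{thm}\label{thm: main}
If $(G/K,g)$ is a $G$-semi-algebraic Ricci soliton, then it is $G$-algebraic.
\end{thm}

A homogeneous Ricci soliton is always semi-algebraic with respect to its isometry group \cite{Jab15}, so the theorem has the following consequence.

\begin{cor}
Every homogeneous Ricci soliton is algebraic with respect to a transitive group of isometries.
\end{cor}

Theorem \ref{thm: main} answered questions from \cite{LL14} and \cite{HPW15}. It was used in \cite{Jab14} to reduce the Alekseevskii conjecture for solitons to the conjecture for Einstein metrics, which B\"ohm and Lafuente have since proved \cite{BL23}.

The original proof relies on a substantial theorem for each sign of $c$. For $c>0$ it uses the classification of homogeneous shrinking solitons \cite{Nab10,PW09}, and for $c=0$ the flatness of homogeneous Ricci flat spaces \cite{AK75}. For $c<0$, the main case, it combines a computation of the variation of scalar curvature with the structure theorem of Lafuente and Lauret \cite{LL14}. That theorem depends in turn on the stratification of the space of Lie brackets from geometric invariant theory \cite{Lau10}. None of these results is used here. We need only the formula for the Ricci tensor of a homogeneous space, textbook Lie theory and, for $c>0$, the variation formulas for arc length.

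Several of our ideas are borrowed. The operator $\beta$ of Lemma \ref{lemma: filtration} plays the role of Lauret's shifted stratum label. Pairing the curvature with that label is the method of \cite{Lau10,LL14}, and the version closest to ours is the estimate of B\"ohm and Lafuente \cite{BL18}. The convexity argument for the uniqueness of an optimal filtration is Kempf's \cite{Kem78}, and such filtrations of algebras are studied in \cite{Jon24}. Pairing the curvature with commutators $[E,E^t]$ comes from \cite{Heb98,Lau11,LL14}. The distance estimate used for $c>0$ is that of Hamilton and Perelman \cite[\S17]{Ham95}, \cite[Lemma 8.3]{Per02}.

Two observations shorten the main case. First, a soliton comes with a filtration of its own, and comparing this with the optimal one makes the theory of strata unnecessary. Second, the variational computation of \cite{Jab14} can be replaced by evaluating the Ricci operator on the mean curvature vector.

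\section{Ricci solitons by type}

We begin with some reductions and three identities that hold for every $c$. We then treat the shrinking ($c>0$), steady ($c=0$) and expanding ($c<0$) cases in turn.

For an endomorphism $E$ of a real vector space, let $\re E$ be the real operator that acts as the scalar $\re\lambda$ on the generalized eigenspace of each complex eigenvalue $\lambda$. It is a polynomial in $E$, and it is a derivation if $E$ is. On a Euclidean space, give endomorphisms the inner product $\ip{A,A'}=\tr(A^tA')$. Putting $E$ in triangular form in a unitary basis shows that
\begin{equation}\label{eqn: schur}
\tr(\re E)^2\le |S(E)|^2,\quad\text{with equality if and only if $E$ is normal.}
\end{equation}
If $E$ is normal, then $S(E)=\re E$.

It therefore suffices to prove that \emph{the operator $D_{\fg/\fk}$ in Eqn.~\ref{eqn: soliton} is normal}. Indeed, $\re D$ then lies in $\Der(\fg/\fk)$ and induces $S(D_{\fg/\fk})$. Normality is unaffected by passing to covers. It is also unaffected by dividing out the largest ideal of $\fg$ contained in $\fk$, which $D$ preserves because $e^{tD}$ does. So we assume that $G$ is connected and simply-connected, that $K$ is connected, and that $G$ acts almost effectively on $M=G/K$. Put $p=eK$.

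The Killing form $B$ of $\fg$ is now negative definite on $\fk$. Let $\fp\simeq T_pM$ be the $B$-orthogonal complement of $\fk$, and note that $\fp$ contains the ideal $\ker B$. Extend the inner product of $\fp$ to $\fg$ by using $-B$ on $\fk$ and declaring $\fk\perp\fp$. Then $\ad\fk$ consists of skew-symmetric maps. Derivations are skew with respect to $B$, so every element of $\Der(\fg/\fk)$ preserves $\fp$ and is skew-symmetric on $\fk$.

The mean curvature vector $H\in\fp$ is defined by $\ip{H,X}=\tr\ad X$ for $X\in\fg$. Since $\ad(EX)=[E,\ad X]$ is traceless for any derivation $E$, we have
\begin{equation}\label{eqn: H}
E^tH=0\quad\text{for all } E\in\Der(\fg).
\end{equation}
In particular $[\fk,H]=0$, so $\ad H\in\Der(\fg/\fk)$. By \cite[7.38]{Bes87}, for $X\in\fp$,
\begin{equation}\label{eqn: ricci}
\ip{(\Ric+S(\ad H))X,X}=-\frac12\sum_{i,j}\ip{[X,e_i],e_j}^2+\frac14\sum_{i,j}\ip{[e_i,e_j],X}^2-\frac12B(X,X),
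\end{equation}
where $\{e_i\}$ is an orthonormal basis of $\fp$. Define two operators on $\fg$ by
$$F=D+\ad H\in\Der(\fg/\fk),\qquad R=c\,\Id+S(F).$$
By Eqn.~\ref{eqn: soliton}, $R|_\fp$ is the operator described in Eqn.~\ref{eqn: ricci}.

Let $\mu$ denote the bracket of $\fg$, and $\mu_{ij}^k$ its structure constants in a given basis. Endomorphisms act on brackets through the representation
$$\pi(A)\nu=A\nu(\cdot,\cdot)-\nu(A\cdot,\cdot)-\nu(\cdot,A\cdot),$$
and $\pi(A)\nu=0$ says that $A$ is a derivation of $\nu$. For the norm given by $|\nu|^2=\sum|\nu(e_i,e_j)|^2$ in an orthonormal basis, we have $\pi(A)^t=\pi(A^t)$.

\begin{lemma}\label{lemma: identities}
The operator $R$ has the following properties.
\begin{enumerate}
\item[(i)] $\ip{R,S(F)}=0$.
\item[(ii)] If $A$ is symmetric with image in $\ker B$, then
$$4\ip{R,A}=\ip{\pi(A)\mu,\mu}=\sum_{i,j,k}(a_k-a_i-a_j)(\mu_{ij}^k)^2,$$
where the sum is over an orthonormal basis of $\fg$ with $Ae_i=a_ie_i$.
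\item[(iii)] $\ip{RH,X}=-\ip{S(\ad H),\ad X}$ for all $X\in\fg$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A$ be symmetric and zero on $\fk$, and take an orthonormal eigenbasis adapted to $\fk\oplus\fp$. Let $\mu_\fp$ be the $\fp$-component of $\mu|_{\fp\times\fp}$. Eqn.~\ref{eqn: ricci} gives
$$4\ip{R,A}=\ip{\pi(A)\mu_\fp,\mu_\fp}-2\sum_{e_i\in\fp} B(Ae_i,e_i).$$
For $A=S(F)$, we may replace $A$ by $F$ on the right. Both terms then vanish, as $F|_\fp$ is a derivation of $\mu_\fp$ and is skew for $B$. This proves (i).

In (ii), $A$ is zero on $\fk$ and the Killing form term vanishes. It remains to see that the terms of the sum with an index in $\fk$ contribute nothing. If $e_k\in\fk$, then $a_k=0$, and $\mu_{ij}^k=0$ unless $a_i=a_j=0$, because $\ker B$ is an ideal contained in $\fp$. The other such terms have $e_k\in\fp$ and exactly one of $e_i,e_j$ in $\fk$, say $e_i$. For fixed $i$ they add up to $\sum_{e_j,e_k\in\fp}(a_k-a_j)(\mu_{ij}^k)^2$, which is zero since $\ad e_i$ is skew-symmetric.

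In (iii), both sides vanish for $X\in\fk$. For $X\in\fp$, polarize Eqn.~\ref{eqn: ricci}. The middle term drops out since $H\perp[\fg,\fg]$. As $\ad H$ kills $\fk$ and preserves $\fp$, what remains is $-\frac12\ip{\ad H,\ad X}-\frac12\tr(\ad H\ad X)$.
\end{proof}

By Eqn.~\ref{eqn: H} we have $\ip{FH,H}=0$, so (iii) with $X=H$ reads $c|H|^2=-|S(\ad H)|^2$. If $c\ge0$, this forces $S(\ad H)=0$, and (i) becomes
\begin{equation}\label{eqn: c nonneg}
|S(D)|^2=-c\tr D.
\end{equation}

\subsection*{Shrinking solitons}
Scale the metric so that $c=1$. We claim that every eigenvalue $\lambda$ of $\re D$ satisfies $\lambda=0$ or $\lambda\le-1$. Granting this, we have $-\lambda\le\lambda^2$, so Eqn.~\ref{eqn: c nonneg} gives $|S(D)|^2\le\tr(\re D)^2$. Thus $D$ is normal by Eqn.~\ref{eqn: schur}, and so is $D|_\fp$.

To prove the claim, let $\varphi_s$ be the flow on $M$ induced by the automorphisms $e^{sD}$, and let $V$ be its generator. Then $V(p)=0$ and $\frac12L_Vg=\ric-g$, since both sides are $G$-invariant and agree at $p$. Let $\sigma:[0,r]\to M$ be a minimizing unit speed geodesic starting at $p$. The second variation formula with $f(t)=\min(t,1,r-t)$ gives $\int f^2\ric(\sigma',\sigma')\le2\dim M$. As $\ric$ is bounded and $f=1$ off a set of length at most $2$, there is a constant $\kappa>0$, independent of $\sigma$, with
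$$g(V,\sigma'(r))=\int_0^r\big(\ric(\sigma',\sigma')-1\big)\,dt\le\kappa-r.$$
By the first variation formula, the upper right derivative of $\rho(s)=d(p,\varphi_sq)$ is at most $\kappa-\rho(s)$. Hence $d(p,\varphi_sq)\le\kappa+e^{-s}d(p,q)$ for all $q\in M$ and $s\ge0$.

Now let $\fg_\lambda$ be the eigenspace of $\re D$ for an eigenvalue $\lambda>-1$. For $Y\in\fg_\lambda$, taking $q=\exp(e^{-sD}Y)p$ gives
$$d(p,\exp(Y)p)\le\kappa+e^{-s}|e^{-sD}Y|\longrightarrow\kappa\qquad(s\to\infty).$$
So $\exp\fg_\lambda$ has compact closure $T$ in $\Isom(M)$, and in particular $e^{t\ad Y}$ is bounded in $t$. Suppose that $\lambda\ne0$. Then $\ad Y$ shifts the eigenspaces of $\re D$ by $\lambda$, so it is nilpotent, and boundedness forces $\ad Y=0$. Thus $\fg_\lambda$ is central and $T$ is a torus. Conjugation by $\varphi_s$ sends $\exp Y$ to $\exp(e^{sD}Y)$, so it defines a continuous family of automorphisms of $T$. The automorphism group of a torus is discrete, so $e^{sD}$ is the identity on $\fg_\lambda$. This contradicts $\lambda\neq0$ and proves the claim.

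\subsection*{Steady solitons}
For $c=0$, Eqn.~\ref{eqn: c nonneg} says that $D$ is skew-symmetric, hence normal.

\subsection*{Expanding solitons}
Scale the metric so that $c=-1$, and so $R=S(F)-\Id$. In the next section we prove that
\begin{equation}\label{eqn: goal}
S(D)\in\Der(\fg).
\end{equation}
Given this, $D-S(D)$ is a skew-symmetric derivation preserving $\fk$. It generates isometries of $M$ fixing $p$, so on $\fp$ it commutes with $\Ric=S(D)|_\fp-\Id$. Hence $D|_\fp$ is normal, as required.

\section{The proof of Theorem \ref{thm: main}}

An endomorphism $A$ of $\fg$ that is diagonalizable over $\mathbb R$ defines a filtration $\fg^r=\bigoplus_{a\ge r}\ker(A-a\,\Id)$, $r\in\mathbb R$. Call $A$ \emph{admissible} if $[\fg^r,\fg^s]\subset\fg^{r+s}$ for all $r,s$. In any eigenbasis, with eigenvalues $a_i$, this means that
\begin{equation}\label{eqn: admissible}
a_k\ge a_i+a_j\quad\text{whenever}\quad\mu_{ij}^k\ne0.
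\end{equation}
For example, $\re E$ is admissible for every derivation $E$. If $A$ is admissible and has no negative eigenvalues, then $\fg^0=\fg$. Its image is then a nilpotent ideal, and so lies in $\ker B$. Lemma \ref{lemma: identities}(ii) now gives
\begin{equation}\label{eqn: positivity}
\ip{R,A}\ge0\quad\text{for every admissible, symmetric } A\ge0.
\end{equation}

\begin{lemma}\label{lemma: filtration}
Among all admissible operators $A$, the quantity $\tr(A-\Id)^2$ is minimized by a symmetric operator $\beta\ge0$.
\end{lemma}

We first deduce Eqn.~\ref{eqn: goal} from the lemma, whose proof closes the section.

\begin{proof}[Verification of \ref{eqn: goal}]
\emph{Step 1: $S(F)$ equals $\beta$ and is a derivation.} The minimality of $\beta$, and Eqn.~\ref{eqn: schur} applied to $F-\Id$, give
$$|\beta-\Id|^2\le\tr(\re F-\Id)^2\le|R|^2.$$
On the other hand $\beta-\Id=(\beta-S(F))+R$, so by Lemma \ref{lemma: identities}(i),
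$$|\beta-\Id|^2=|\beta-S(F)|^2+2\ip{R,\beta}+|R|^2.$$
Since $\ip{R,\beta}\ge0$ by Eqn.~\ref{eqn: positivity}, we get $\beta=S(F)$, and both inequalities above are equalities. Thus $F$ is normal and $\beta=\re F$ is a derivation.

We now have $R=\beta-\Id$ and an orthogonal decomposition $\fg=\fu\oplus\fn$, where $\fu=\ker\beta$ is a subalgebra and $\fn=\beta\fg$ is an ideal contained in $\ker B$. For $Y\in\fu$, let $\theta(Y)$ be $\ad Y$ on $\fn$ and zero on $\fu$. The operator $E=\theta(Y)$ commutes with $\beta$, because $[\beta,\ad Y]=\ad(\beta Y)=0$. Hence $\ip{R,[E,E^t]}=\tr([\beta,E]E^t)=0$, and Lemma \ref{lemma: identities}(ii) gives
\begin{equation}\label{eqn: commutator}
0=\ip{\pi([E,E^t])\mu,\mu}=|\pi(E^t)\mu|^2-|\pi(E)\mu|^2\qquad\text{for } E\in\theta(\fu).
\end{equation}

\emph{Step 2: $\fu$ is reductive.} Let $\theta_i=\theta(Y_i)$ for an orthonormal basis $\{Y_i\}$ of $\fu$, and put $C=\sum[\theta_i,\theta_i^t]$. The bracket $\pi(C)\mu$ vanishes on $\fu\times\fu$, and it sends $(Y,X)\in\fu\times\fn$ to $[C,\theta(Y)]X$. Each $\theta_i$ is a derivation of the bracket $\mu_\fn$ of $\fn$. So summing Eqn.~\ref{eqn: commutator} over the $\theta_i$ yields
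$$0=\ip{\pi(C)\mu,\mu}=2\sum_j\ip{[C,\theta_j],\theta_j}+\ip{\pi(C)\mu_\fn,\mu_\fn}=2|C|^2+\sum_i|\pi(\theta_i^t)\mu_\fn|^2.$$
Thus $C=0$. If $P$ is the orthogonal projection onto a $\fu$-invariant subspace of $\fn$, then $\theta_iP=P\theta_iP$, and so $0=\tr(PC)=\sum|P\theta_i(\Id-P)|^2$. The orthogonal complement of that subspace is therefore invariant too, and $\fn$ is a completely reducible $\fu$-module.

Let $\mathfrak s$ be the intersection of the kernels of all finite-dimensional irreducible representations of $\fu$. It is a nilpotent ideal of $\fu$, and it is zero exactly when $\fu$ is reductive \cite[Ch.~I, \S5.3 and \S6.4]{Bou89}. By complete reducibility $[\mathfrak s,\fn]=0$, so the center $\mathfrak z$ of $\mathfrak s$ is an abelian ideal of $\fg$. The orthogonal projection onto an abelian ideal is admissible. Since $R=-\Id$ on $\mathfrak z\subset\fu$, Eqn.~\ref{eqn: positivity} applied to this projection gives $-\dim\mathfrak z\ge0$. Hence $\mathfrak z=0$, and so $\mathfrak s=0$.

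\emph{Step 3: $S(\ad H)$ is a derivation.} By Eqn.~\ref{eqn: H}, $\beta H=\beta^tH=0$. So $H\in\fu$, and by Step 2 we can write $H=X+Z$ with $X\in[\fu,\fu]$ and $Z$ central in $\fu$. Then $\theta(Z)=\ad Z$ is a derivation of $\fg$, and by Eqn.~\ref{eqn: commutator} so is its transpose. Thus $S(\ad Z)$ is a derivation vanishing on $\fu$, and it therefore commutes with $\ad\fu$. As $X\in[\fu,\fu]$, it follows that
$$\ip{S(\ad Z),\ad X}=0.$$
Since $RH=-H$, Lemma \ref{lemma: identities}(iii) gives
$$\ip{S(\ad H),\ad X}=\ip{H,X}=\tr\ad X=0.$$
Subtracting, we obtain $|S(\ad X)|^2=0$. Hence $S(\ad H)=S(\ad Z)$ is a derivation, and so is $S(D)=\beta-S(\ad H)$.
\end{proof}

\begin{remark*}
Steps 1 and 2 reprove the orthogonal decomposition $\fg=\fu\ltimes\fn$ of \cite{LL14}. When $\fg$ is solvable they show that $\fu$ is abelian, which for Einstein metrics is Lauret's standardness theorem \cite{Lau10}.
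\end{remark*}

\begin{proof}[Proof of Lemma \ref{lemma: filtration}]
Both admissibility and $\tr(A-\Id)^2=\sum(a_i-1)^2$ depend only on the filtration of $A$, and each filtration is defined by a symmetric operator. The symmetric admissible operators include $0$ and form a closed set. Indeed, along a convergent sequence we may assume that orthonormal eigenbases converge, and then Eqn.~\ref{eqn: admissible} passes to the limit. So this set has a point $\beta$ nearest to $\Id$, and $\beta$ is a minimizer.

The minimizing filtration is unique. Any two flags in a vector space admit a common adapted basis, so two minimizing filtrations are defined by operators $A,A'$ that are diagonal in the same basis. Their average satisfies Eqn.~\ref{eqn: admissible}, and the strict convexity of $\sum(a_i-1)^2$ forces $A=A'$.

Conjugating $\beta$ by an automorphism of $\fg$ gives another minimizer. By uniqueness, the filtration of $\beta$ is invariant under every $e^{t\ad X}$, so it consists of ideals. The eigenvalues $b_i$ of $\beta$ therefore satisfy
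$$b_k\ge\max(b_i,\ b_j,\ b_i+b_j)\quad\text{whenever}\quad\mu_{ij}^k\ne0.$$
It follows that the numbers $\max(b_i,0)$ also satisfy Eqn.~\ref{eqn: admissible}. If some $b_i$ were negative, they would give a smaller value of $\sum(a_i-1)^2$. Hence $\beta\ge0$, which finishes the proof of the lemma and of Theorem \ref{thm: main}.
\end{proof}

\end{document}
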